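# A short proof of the weak uniform dimension theorem for fractional Brownian sheets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balança proved that, almost surely, for every Borel set $F$, the image of almost every translate of $F$ under a fractional Brownian sheet has the largest possible Hausdorff dimension. We give a short proof based on Plancherel's theorem in the translation variable. The same estimate gives his companion theorem on positive Lebesgue measure. The refined local nondeterminism property introduced for these theorems is not needed.

## 1. Introduction

Let $N,d\ge1$ and $H\in(0,1)^N$. The fractional Brownian sheet $B=(B_1,\dots,B_d)$ is the continuous centred Gaussian field with independent, identically distributed coordinates and covariance

$$\mathbb E\,B_1(u)B_1(v)=\prod_{\ell=1}^N\big(|u_\ell|^{2H_\ell}+|v_\ell|^{2H_\ell}-|u_\ell-v_\ell|^{2H_\ell}\big).$$

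Put

$$\rho(u,v)=\sum_{\ell=1}^N|u_\ell-v_\ell|^{H_\ell},\qquad Q=\sum_{\ell=1}^N\frac1{H_\ell}.$$

We write $\dim$ for Euclidean Hausdorff dimension and $\dim_\rho$ for Hausdorff dimension in the metric $\rho$.

**Theorem.** *With probability one, the following hold for every Borel set $F\subset(0,\infty)^N$.*

*(i) $\dim B(F+t)=\min\{d,\dim_\rho F\}$ for almost every $t\in[0,\infty)^N$.*

*(ii) If $\dim_\rho F>d$, then $B(F+t)$ has positive Lebesgue measure for almost every $t\in[0,\infty)^N$.*

### Previous results

Kaufman [7] proved this for linear Brownian motion and closed sets. Khoshnevisan, Wu and Xiao [8] treated the real-valued Brownian sheet. Wu and Xiao [12, 13] treated fractional sheets with $d\max_\ell H_\ell\le1$. These extensions use the sectorial local nondeterminism of Khoshnevisan and Xiao [9]. Balança [1, Theorems 1 and 2] proved (i) and (ii) in the full range $d<Q$. His is the only proof in that range that I know.

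Following Kaufman, Balança estimates the collision integrals

$$I(x,y,R)=\int \mathbf 1\{|B(x+t)-B(y+t)|\le1/R\}\,dt, \tag{1}$$

taken over a cube, simultaneously for all pairs $x,y$. For (i), this requires:

- a new local nondeterminism inequality for increments;
- an inductive bound on all moments of (1), with control of the constants;
- a Borel–Cantelli and continuity argument to obtain uniformity in $(x,y)$.

Part (ii) requires a second, longer moment estimate.

### What is new

The proof below uses none of these four steps and never estimates an individual pair $(x,y)$. It starts from the observation that the Fourier transform of the image of a measure $\mu$,

$$\int e^{i\xi\cdot B(x+t)}\,d\mu(x),$$

is a *convolution* as a function of $t$. Plancherel's theorem in $t$ therefore separates the path $B$ from the measure $\mu$. The factor involving $B$ is controlled by one classical moment bound (Section 2). A one-step recursion between scales (Section 3) then gives (i) and (ii) together.

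The hypothesis $d<Q$ is not used. The argument also applies to fields for which Balança's bound on (1) is false (Section 5).

The moment bound is Kahane's computation for Salem sets [6], which was adapted to sheets in [8, 12]. That an extra linear phase does not affect it is also known; see [10, Section 2]. We prove the bound in full. Comparing a measure with a smoother one at each scale is in the spirit of the density arguments of [3, 4].

### Standard facts and notation

Besides elementary Fourier analysis, we use three standard facts, all of which are also used in [1].

**(F1) Hölder continuity** [2, 14]. Almost surely, for every compact $K\subset(0,\infty)^N$ and every $\theta\in(0,1)$, there is $C$ such that $|B(u)-B(v)|\le C\rho(u,v)^\theta$ for $u,v\in K$.

**(F2) Frostman's lemma** [5; 11, Chapter 8]. If $F$ is Borel and $0<\gamma<\dim_\rho F$, then $F$ contains the support of a *$\gamma$-Frostman measure*. By this we mean a compactly supported probability measure $\mu$ with $\mu\{y:\rho(x,y)\le r\}\le Cr^\gamma$ for all $x\in\mathbb R^N$ and $r>0$.

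**(F3) The energy criterion** [11, Chapter 8]. If a compact set $E\subset\mathbb R^d$ carries a probability measure $\nu$ with $\iint|z-z'|^{-\alpha}\,d\nu(z)\,d\nu(z')<\infty$, then $\dim E\ge\alpha$.

Our Fourier transform is $\hat f(\xi)=\int e^{i\xi\cdot x}f(x)\,dx$. Lebesgue measure of a set $E$ is written $|E|$. Positive constants $c,C$ may change from line to line.

## 2. The moment bound

Fix a cube $K=[a,b]^N$ with $0<a<b$, and define

$$\Phi(\xi,\eta)=\int_K e^{i\xi\cdot B(u)+i\eta\cdot u}\,du,\qquad \xi\in\mathbb R^d,\ \eta\in\mathbb R^N.$$

**Lemma.** *For every integer $p\ge1$ there is $C_p$ such that*

$$\mathbb E|\Phi(\xi,\eta)|^{2p}\le C_p|\xi|^{-pQ}\qquad\text{for all }\xi\ne0\text{ and all }\eta .$$

*Proof.* Let $\sigma_j=(-1)^j$. For $u^1,\dots,u^{2p}\in K$, put $V=\operatorname{Var}\sum_j\sigma_jB_1(u^j)$. Expand the power, take the expectation, and bound the factor containing $\eta$ by its modulus. This gives

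$$\mathbb E|\Phi(\xi,\eta)|^{2p}\le\int_{K^{2p}}e^{-|\xi|^2V/2}\,du^1\cdots du^{2p}. \tag{2}$$

For $z\in[a,b]^{2p}$ let $\Delta(z)=\max_m\min_{j\ne m}|z_j-z_m|$, and write $\Delta_k=\Delta(u^1_k,\dots,u^{2p}_k)$. We first show that

$$V\ge c\sum_{k=1}^N\Delta_k^{2H_k}. \tag{3}$$

This is a form of ordinary sectorial local nondeterminism. The identity $|x|^{2h}=c_h\int_{\mathbb R}(1-\cos\lambda x)|\lambda|^{-1-2h}d\lambda$, applied to each factor of the covariance, gives

$$V=c\int_{\mathbb R^N}|G(\lambda)|^2\prod_\ell|\lambda_\ell|^{-1-2H_\ell}\,d\lambda,
\qquad G(\lambda)=\sum_j\sigma_j\prod_\ell\big(e^{i\lambda_\ell u^j_\ell}-1\big).$$

Fix $k$ with $\Delta_k>0$, and choose $m$ with $|u^j_k-u^m_k|\ge\Delta_k$ for all $j\ne m$. Set $r_k=a\Delta_k/b$, and $r_\ell=a$ for $\ell\ne k$. Fix a Schwartz function $\psi$ on $\mathbb R$ with $\hat\psi(0)=1$ and $\hat\psi=0$ outside $(-1,1)$. For $g(\lambda)=\prod_\ell r_\ell\,\psi(r_\ell\lambda_\ell)e^{-i\lambda_\ell u^m_\ell}$ we have

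$$\int Gg=\sum_j\sigma_j\prod_\ell\Big[\hat\psi\Big(\frac{u^j_\ell-u^m_\ell}{r_\ell}\Big)-\hat\psi\Big(\frac{-u^m_\ell}{r_\ell}\Big)\Big]=\sigma_m,$$

because $r_\ell\le a\le u^m_\ell$ for all $\ell$, and $r_k\le\Delta_k$. By Cauchy–Schwarz and scaling,

$$1\le CV\int|g(\lambda)|^2\prod_\ell|\lambda_\ell|^{1+2H_\ell}\,d\lambda
\le CV\prod_\ell r_\ell^{-2H_\ell}\le CV\Delta_k^{-2H_k}.$$

Thus $V\ge c\Delta_k^{2H_k}$ for every $k$, which proves (3).

Next, suppose that $\Delta(z)\le r$, and arrange $z_1,\dots,z_{2p}$ in increasing order. Each point is an endpoint of a gap of length at most $r$, so at least $p$ of the $2p-1$ gaps are that short. Using the smallest point and the gaps as coordinates, we get

$$|\{z\in[a,b]^{2p}:\Delta(z)\le r\}|\le(2p)!\binom{2p-1}{p}b^pr^p.$$

Hence

$$\int_{[a,b]^{2p}}e^{-c|\xi|^2\Delta(z)^{2H_k}}dz
=\int_0^\infty e^{-v}\,\big|\{z:c|\xi|^2\Delta(z)^{2H_k}\le v\}\big|\,dv
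\le C_p|\xi|^{-p/H_k}.$$

By (3), the right side of (2) is at most the product of these $N$ integrals. ∎

## 3. The main estimate

From now on $R$ and $S$ range over $1,2,4,8,\dots$. Let

$$w(\xi)=c_d(1+|\xi|^2)^{-(d+1)/2}$$

be the Cauchy probability density on $\mathbb R^d$, so that $\hat w(z)=e^{-|z|}$.

For a compactly supported probability measure $\mu$ on $\mathbb R^N$, let $\mu^t$ be its image under $x\mapsto B(x+t)$. Given a compact set $T$ of translations, define

$$A_R(\mu)=R^d\int_T\iint e^{-R|B(x+t)-B(y+t)|}\,d\mu(x)\,d\mu(y)\,dt. \tag{4}$$

By Fubini's theorem,

$$A_R(\mu)=\int_{\mathbb R^d}w(\xi/R)\int_T\big|\widehat{\mu^t}(\xi)\big|^2\,dt\,d\xi. \tag{5}$$

The exponential kernel is chosen because a small change in its argument multiplies it by a factor close to $1$.

**Proposition.** *Fix $K$ as in Section 2. Almost surely, the following holds for all $0<s<\gamma$, every $\gamma$-Frostman measure $\mu$, and every compact $T$ with $\operatorname{supp}\mu+T+[0,1]^N\subset K$. There is $C<\infty$, which may depend on the path and on these data, such that*

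$$A_R(\mu)\le C(1+R^{d-s})\qquad\text{for all }R.$$

*Proof.* For rational $\varepsilon\in(0,\frac12)$, put

$$\delta=R^{-1-2\varepsilon},\qquad \tau=R^{-(1-2\varepsilon)Q},\qquad\text{so that}\quad \tau\delta^{-Q}=R^{4\varepsilon Q}.$$

Let $\varphi_R$ be the uniform probability density on the box $\prod_\ell[0,\delta^{1/H_\ell}]$. This box lies in $[0,1]^N$ and has volume $\delta^Q$ and $\rho$-diameter $N\delta$.

**Step 1: the null set.** Choose an integer $p$ with $(p-4)\varepsilon Q\ge d+1$, and set

$$Z_R=\tau^{1-p}\int_{|\xi|>R^{1-\varepsilon}}w\Big(\frac{\xi}{2R}\Big)\int_{\mathbb R^N}|\Phi(\xi,\eta)|^{2p}\,|\hat\varphi_R(\eta)|^2\,d\eta\,d\xi .$$

On this range of $\xi$, the Lemma gives $\mathbb E|\Phi|^{2p}\le C_p\tau^pR^{-p\varepsilon Q}$. Also $\int|\hat\varphi_R|^2=(2\pi)^N\delta^{-Q}$. Therefore

$$\mathbb EZ_R\le CR^d\,\tau\delta^{-Q}R^{-p\varepsilon Q}\le C/R.$$

So, almost surely, $\sum_RZ_R<\infty$ for every rational $\varepsilon$, and (F1) holds. This event does not involve $\mu$. Fix a path in it. The rest of the proof is deterministic.

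Given $s,\gamma,\mu,T$, choose $\varepsilon$ with $s+(4Q+1)\varepsilon\le\gamma$. Let $\mu_R=\mu*\varphi_R$, which we identify with its density. Constants below do not depend on $R$.

**Step 2: smoothing changes little.** Apply (F1) with $\theta=(1+\varepsilon)/(1+2\varepsilon)$. For $x\in\operatorname{supp}\mu$, $t\in T$ and $v\in\operatorname{supp}\varphi_R$, it gives

$$|B(x+v+t)-B(x+t)|\le CR^{-1-\varepsilon}.$$

Moving $x$ and $y$ by such vectors thus changes the exponent in (4), at scale $R$ or $2R$, by at most $CR^{-\varepsilon}$. Averaging over the two vectors, we obtain

$$A_{2R}(\mu)\le e^{CR^{-\varepsilon}}A_{2R}(\mu_R),\qquad A_R(\mu_R)\le e^{CR^{-\varepsilon}}A_R(\mu). \tag{6}$$

We now bound $A_{2R}(\mu_R)$ using (5), splitting the integral at $|\xi|=R^{1-\varepsilon}$.

**Step 3: low frequencies.** If $|\xi|\le R^{1-\varepsilon}$, then

$$w\Big(\frac\xi{2R}\Big)\le w(0)\le(1+R^{-2\varepsilon})^{(d+1)/2}\,w\Big(\frac\xi R\Big).$$

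These frequencies therefore contribute at most $e^{CR^{-\varepsilon}}A_R(\mu_R)$.

**Step 4: high frequencies.** Let $f_\xi=\mathbf 1_Ke^{i\xi\cdot B}$. For $t\in T$,

$$\widehat{\mu_R^t}(\xi)=\int f_\xi(x+t)\,\mu_R(x)\,dx .$$

As a function of $t\in\mathbb R^N$, the right side is bounded and compactly supported, with Fourier transform $\Phi(\xi,\eta)\hat\mu_R(-\eta)$. We apply Plancherel's theorem, followed by the inequalities $|\Phi|^2\le\tau+\tau^{1-p}|\Phi|^{2p}$ and $|\hat\mu_R|\le|\hat\varphi_R|$:

$$\begin{aligned}
\int_T\big|\widehat{\mu_R^t}(\xi)\big|^2dt
&\le(2\pi)^{-N}\int|\Phi(\xi,\eta)|^2|\hat\mu_R(\eta)|^2\,d\eta\\
&\le\tau\|\mu_R\|_2^2+\tau^{1-p}\int|\Phi(\xi,\eta)|^{2p}|\hat\varphi_R(\eta)|^2\,d\eta .
\end{aligned} \tag{7}$$

The Frostman condition gives $\|\mu_R\|_2^2\le\|\mu_R\|_\infty\le C\delta^{\gamma-Q}$. Hence

$$\tau\|\mu_R\|_2^2\le CR^{4\varepsilon Q-\gamma}\le CR^{-s-\varepsilon}.$$

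Multiply (7) by $w(\xi/(2R))$ and integrate over $|\xi|>R^{1-\varepsilon}$. The high frequencies contribute at most $CR^{d-s-\varepsilon}+Z_R$.

**Step 5: iteration.** Combining (6) with Steps 3 and 4 gives

$$A_{2R}(\mu)\le e^{CR^{-\varepsilon}}\big(A_R(\mu)+CR^{d-s-\varepsilon}+Z_R\big).$$

Since $R$ runs over powers of two, the product $\prod_Re^{CR^{-\varepsilon}}$ converges. Also $A_1(\mu)\le|T|$. Therefore

$$A_R(\mu)\le C\Big(|T|+\sum_{S<R}S^{d-s-\varepsilon}+\sum_SZ_S\Big)\le C(1+R^{d-s}),$$

where we used $S^{d-s}\le1+R^{d-s}$ for $S<R$. ∎

## 4. Proof of the Theorem

Fix a path for which (F1) holds and the Proposition holds for every cube $K=[1/n,n]^N$, $n\ge2$. Let $F\subset(0,\infty)^N$ be Borel.

By (F1), countable stability of dimension, and translation invariance of $\rho$,

$$\dim B(F+t)\le\min\{d,\dim_\rho F\}\qquad\text{for every }t\in[0,\infty)^N.$$

For the remaining assertions we may assume $\dim_\rho F>0$. It suffices to consider $t\in T=[0,m]^N$ for each integer $m\ge1$.

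Given $0<s<\gamma<\dim_\rho F$, use (F2) to choose a $\gamma$-Frostman measure $\mu$ supported in $F$. The compact set $\operatorname{supp}\mu+T+[0,1]^N$ lies in one of our cubes, so

$$A_R(\mu)\le C(1+R^{d-s}).$$

Each $\mu^t$ is carried by a compact subset of $B(F+t)$.

**(i)** Let $0<\alpha<\min\{d,\dim_\rho F\}$, and choose $s>\alpha$ above. For $r\ge0$,

$$r^{-\alpha}\le1+e^2\sum_RR^\alpha e^{-Rr}.$$

Indeed, for $0<r<1$ it is enough to keep the term with $1\le Rr<2$, and the other cases are clear. By (4),

$$\int_T\iint\frac{d\mu^t(z)\,d\mu^t(z')}{|z-z'|^\alpha}\,dt
\le|T|+e^2\sum_RR^{\alpha-d}A_R(\mu)
\le|T|+C\sum_R\big(R^{\alpha-d}+R^{\alpha-s}\big)<\infty .$$

By (F3), $\dim B(F+t)\ge\alpha$ for almost every $t\in T$. Let $\alpha$ increase to $\min\{d,\dim_\rho F\}$ along a sequence.

**(ii)** If $\dim_\rho F>d$, choose $s>d$ above. Then $A_R(\mu)$ is bounded. Since $w(\xi/R)\uparrow w(0)>0$, monotone convergence in (5) gives

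$$\int_T\int_{\mathbb R^d}\big|\widehat{\mu^t}(\xi)\big|^2\,d\xi\,dt<\infty .$$

For almost every $t\in T$, the probability measure $\mu^t$ therefore has a density in $L^2(\mathbb R^d)$. Its support, and hence $B(F+t)$, has positive Lebesgue measure. ∎

## 5. Scope of the argument

This section is not needed for the Theorem.

The covariance of $B$ entered only through (F1) and (3). The Theorem therefore holds, with the same proof, for every continuous centred Gaussian field $X$ on $(0,\infty)^N$ with independent, identically distributed coordinates that satisfies (F1) and, on each cube $K$, the inequality (3).

In particular, (F1) and ordinary sectorial local nondeterminism suffice in every dimension. The latter is the condition that, on each $K$,

$$\operatorname{Var}\big(X_1(u)\,\big|\,X_1(u^1),\dots,X_1(u^n)\big)\ge c\sum_\ell\min_j|u_\ell-u^j_\ell|^{2H_\ell}.$$

It implies (3) because $V$ is at least the conditional variance of any one summand given the others.

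The collision estimate of [1] is false in this generality. Consider $X(u)=W(u_1)+W'(u_2)$, where $W,W'$ are independent Brownian motions in $\mathbb R^3$. Here $H=(\frac12,\frac12)$ and $d=3<Q=4$. Property (F1) holds, and (3) follows from its one-parameter case by independence. So the Theorem holds for $X$.

Now take $x_1\ne y_1$ and $x_2=y_2$. Then $X(x+t)-X(y+t)=Y(t_1)$, where $Y(v)=W(x_1+v)-W(y_1+v)$ is stationary. If $|v-v'|\le R^{-2}$, Gaussian regression gives $Y(v')=\kappa Y(v)+U$. Here $|\kappa|\le1$, and $U$ is a centred Gaussian vector, independent of $Y(v)$, whose coordinates have variance $O(R^{-2})$. Consequently

$$\mathbb P\big(|Y(v)|\le \tfrac1R,\ |Y(v')|\le \tfrac1R\big)\ge\mathbb P\big(|Y(v)|\le\tfrac1{2R}\big)\,\mathbb P\big(|U|\le\tfrac1{2R}\big)\ge cR^{-3}.$$

Integrating over such pairs $v,v'$ shows that the collision integral (1) for $X$ has second moment at least $cR^{-5}$. The analogue of [1, Lemma 3.1] would bound it by $C_{x,y}R^{-6}$. Thus the two properties used in our proof do not imply the key estimate of the earlier proof.
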